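\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\NS}{NStab}
\DeclareMathOperator{\FS}{FStab}
\DeclareMathOperator{\Des}{Des}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\gq}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
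\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\qq}{\Gamma Q}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\title{The topology of numerical stability spaces of Dynkin type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\NS\D(\qq)$ be the space of numerical stability conditions on the Calabi-Yau-3 category of a Dynkin quiver $Q$. Chang and Qiu described this space in types $A_3$ and $D_4$. We determine its connected components for every Dynkin quiver, and decide in every case whether they are contractible.

The description by folding extends to type $D_{2n+1}$. In types $A_{2n-1}$ and $D_{2n}$ with $n\geq4$, each component is homotopy equivalent to an infinite wedge of $(n-2)$-spheres. In types $A_5$ and $D_6$ each component has the homology of an infinite wedge of circles, and in type $E_7$ the space is connected but not simply connected. As an application, we find the fundamental group and the first nonzero higher homotopy group of the space of residueless polynomial quadratic differentials of even degree at least $8$.

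\vskip .3cm
\noindent{\it Key words:} Numerical stability condition; Calabi-Yau category; Folding; Braid group; Quadratic differential
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A stability condition in the sense of Bridgeland \cite{B} is numerical if its central charge vanishes on the radical of the Euler form. On a Calabi-Yau-3 category this form is skew-symmetric, and it is often degenerate. We consider the finite dimensional derived category $\D(\qq)$ of the Ginzburg algebra of a Dynkin quiver $Q$. Its full stability space is contractible \cite{QW,AMY}, and we ask for the topology of the subspace $\NS\D(\qq)$ of numerical stability conditions.

The closest earlier result is the main theorem of Chang and Qiu \cite[Theorem~5.1]{CQ}. For $(Q,\mathbb{S})$ of type $(A_3,B_2)$ or $(D_4,G_2)$, it identifies $\NS\D(\qq)$ with a disjoint union, indexed by $\Br Q/\Br\mathbb{S}$, of copies of the stability space of the folded species $\mathbb{S}$. They point out that this description cannot hold for all Dynkin quivers. Sutherland \cite{S} describes a component of the numerical stability space for the quivers attached to the Painlev\'e equations. In all these examples the numerical Grothendieck group has rank two.

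Our main result, Theorem~\ref{thm:main}, covers every Dynkin quiver. The space is empty in type $A_1$, and otherwise it is as follows, where all wedges are countably infinite.
\[
\begin{array}{l|l|l}
Q&\text{components}&\text{each component}\\ \hline
A_{2n},\ E_6,\ E_8&\text{one}&\text{contractible}\\
D_4&\Br D_4/\Br G_2&\text{contractible}\\
D_{2n+1}\ (n\geq1)&\Br D_{2n+1}/\Br B_{2n}&\text{contractible}\\
A_{2n-1}\ (n\geq4)&\text{one}&\simeq\bigvee S^{n-2}\\
D_{2n}\ (n\geq4)&\Br D_{2n}/\Br B_{2n-1}&\simeq\bigvee S^{n-2}\\
A_5&\text{one}&\text{homology of }\bigvee S^1\\
D_6&\Br D_6/\Br B_5&\text{homology of }\bigvee S^1\\
E_7&\text{one}&H_1\otimes\mathbb{Q}\neq0
\end{array}
\]
The first two rows and the case $D_3=A_3$ are contained in \cite{QW,AMY,CQ}. The table gives the homotopy type for all Dynkin quivers except $A_5$, $D_6$ and $E_7$. For these three we prove only what is displayed.

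Folding accounts for the components (Section~\ref{sec:fold}). The spheres have a different origin. We show in Section~\ref{sec:ss} that a hypersurface $Z(\delta)=0$ is a deformation retract of the set of stability conditions having no semistable object of class $\delta$. In type $A$, the complementary set is stratified by planar forests with valencies one and three. In Section~\ref{sec:forest} we cancel all its lower dimensional strata. This gives an explicit basis for the homology (Theorem~\ref{thm:A}).

Several ideas come from elsewhere. The filtration in Lemma~\ref{lem:useful} is a variant of those of Deligne \cite{D} and Qiu--Woolf \cite{QW}; contractibility of fixed loci is also treated in \cite{QZ}. Pinching forests along fixed rays is in the spirit of Hatcher's surgery of arcs \cite{Ha}. Our spheres are modelled on those found by Hattori \cite{Ht} for generic hyperplane arrangements. Non-aspherical stability spaces for other categories have been obtained from strata of differentials in \cite{CHQY}.

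\subsection*{Notations and conventions}
We work over an algebraically closed field. The quiver $Q$ is connected and of Dynkin type, with $D_3=A_3$. Since $\D(\qq)$ does not depend on the orientation \cite{KY}, we take every vertex to be a sink or a source.
\begin{itemize}
\item $\D=\D(\qq)$, with Grothendieck group $K$ and Euler form $\chi$.
\item $\gq$: the standard heart, with simples $T_i$ of classes $e_i$.
\item $\Sim\h$: the set of simples of a heart $\h$.
\item $\<A\>$: the extension closure of a set $A$ of objects.
\item $\Br Q$: the Artin group of $Q$, acting by the spherical twists along the $T_i$.
\item $\HH=\{re^{\mathrm{i}\pi\phi}\mid r>0,\ 0<\phi\leq1\}$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Tilting}\label{sec:tilt}
Write $\D^{\leq0}_\h$ for the aisle of a heart $\h$, and $\h\leq\h'$ if $\D^{\leq0}_\h\supset\D^{\leq0}_{\h'}$. For $I\subset\Sim\h$, let $\h^\flat_I$ be the backward tilt at the torsion class $\<I\>$. Its aisle is generated by $\D^{\leq0}_\h$ and $I[-1]$. Its simples include $I[-1]$ and every $S\in\Sim\h\setminus I$ with $\Ext^1(I,S)=0$. Forward tilts are dual. We use the following known facts.
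\begin{enumerate}[label=\arabic*$^\circ$.]
\item Every heart of $\D$ is a length category with $|Q_0|$ simples. Intervals of hearts are finite, and if $\h\leq\h'$ then $\h$ is reached from $\h'$ by simple backward tilts. For any $\h,\h'$ we have $\h\leq\h'[k]$ for $k\gg0$. See \cite[Sections~2 and~4]{QW} and \cite{AMY}.
\item Every heart is the module category of the Jacobian algebra of an iterated mutation of $Q$ \cite{KY}. Its quiver therefore has no loops, $2$-cycles or multiple arrows.
\item Every heart is moved by $\Br Q$ into the interval $[\gq,\gq[1]]$. The hearts in this interval, with their simples, are images of hearts of $\D^b(Q)$ under the canonical faithful functor $\D^b(Q)\to\D$ \cite[Theorems~8.1 and~8.6]{KQ1}.
\end{enumerate}
A \emph{collection} is a subset, possibly empty, of $\Sim\h$ for some heart $\h$. Its \emph{quiver} is the corresponding full subquiver of the quiver of $\h$.

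\subsection{Stability conditions}
Let $\sigma=(Z,\cP)\in\Stab\D$. Put $\h_\sigma=\cP(0,1]$, and let $I_\sigma\subset\Sim\h_\sigma$ be the set of stable objects of phase $1$. Then $\cP[0,1)=(\h_\sigma)^\flat_{I_\sigma}$. By rotation, the stable objects of any one phase form a collection. The stability conditions with heart $\h$ form a cell $U(\h)\cong\HH^{\Sim\h}$.

The manifold $\Stab\D$ is connected, $\Br Q$ acts freely on it, and the phases of the $\sigma$-semistable objects form a discrete set \cite{QW,AMY}. Hence, given $\sigma$ and $\phi$, there is $\epsilon>0$ such that
\begin{equation}\label{eq:near}
 \cP'(\phi-\epsilon,\phi+\epsilon)=\cP(\phi),\qquad \cP[0,1)\leq\h_{\sigma'}\leq\h_\sigma
\end{equation}
for all $\sigma'=(Z',\cP')$ close to $\sigma$.

An automorphism of $Q$, possibly trivial, induces an auto-equivalence $F$ of $\D$. We write $X=\FS\D$ for its fixed locus in $\Stab\D$. This is a complex manifold with the $F$-invariant central charges as local coordinates. The Frobenius functor of \cite{CQ} acts on $\Stab\D$ in the same way as $F$, since the two actions agree on $K$ and on $U(\gq)$.

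\subsection{The radical of the Euler form}\label{sec:rad}
For our orientation, the radical of $\chi$ is the kernel of the adjacency matrix. It is zero in types $A_{2n}$, $E_6$ and $E_8$. Otherwise it has the following basis:
\[
\begin{array}{ll}
A_{2n-1}:& e_1-e_3+\cdots\pm e_{2n-1};\\
D_{2n+1}:& e_{2n}-e_{2n+1};\\
D_{2n}:& e_{2n-1}-e_{2n},\quad e_1-e_3+\cdots\pm e_{2n-1};\\
E_7:& e_1-e_3+e_7.
\end{array}
\]
In type $D$ the last two vertices form the fork. In type $E_7$ the vertices $1,\dots,6$ form a path and $7$ is joined to $4$. Spherical twists fix the radical pointwise, so $\Br Q$ preserves $\NS\D$.

\subsection{A useful lemma}
For a collection $A$, let $X_A=\{\sigma\in X\mid A\subset I_\sigma\}$.

\begin{lemma}\label{lem:useful}
If $F(A)=A$, then $X_A$ is a nonempty contractible submanifold of $X$ of real codimension $|A/F|$. In particular, $X=X_\emptyset$ is contractible.
\end{lemma}
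\begin{proof}
Being stable is an open condition. So $X_A$ is locally cut out by the independent equations $\Im Z(S)=0$, one for each orbit in $A$.

Fix $\h_0=\gq[-k]$ and let $\Omega=\{\sigma\mid\cP[0,1)\geq\h_0\}$. This set is open, since the condition says that $\Sim\h_0\subset\cP(-\infty,1)$. As $k$ grows these sets exhaust $\Stab\D$. It is thus enough to show that $X_A\cap\Omega$ is nonempty and contractible for $k\gg0$. For $\h\geq\h_0$ put
\[
 \Des\h=\{S\in\Sim\h\mid S[-1]\in\D^{\leq0}_{\h_0}\}.
\]
Then $\h^\flat_I\geq\h_0$ if and only if $I\subset\Des\h$.

We claim that at most one heart $\h\geq\h_0$ has $\Des\h=A$. Consider the upward closed set
\[
 \mathcal{U}=\{\h\geq\h_0\mid\Hom(\D^{\leq0}_\h[1],A)=0\}.
\]
For $\h\in\mathcal{U}$, the tilt $\h^\flat_I$ is in $\mathcal{U}$ if and only if each $S\in I$ lies in $\Des\h$ and satisfies $\Hom(S,A)=0$. So if $\h^\flat_S$ and $\h^\flat_T$ are in $\mathcal{U}$, then so is their lower bound $\h^\flat_{\{S,T\}}$. Descending chains in $\mathcal{U}$ are finite, and any two members lie below a third. By the diamond lemma, exactly one member has no simple backward tilt in $\mathcal{U}$. A heart with $\Des\h=A$ has this property, and the claim follows.

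List the $F$-stable hearts $\h\geq\h_0$ as $\h^1,\h^2,\dots$, compatibly with the order. Let $Y_j$ be the set of $\sigma\in X_A\cap\Omega$ whose heart is among the first $j$, so that $Y_0=\emptyset$. By \eqref{eq:near}, $Y_j$ is open in $X_A$. Its closed subset $W=Y_j\setminus Y_{j-1}$ consists of the $\sigma\in U(\h^j)\cap X$ with $A\subset I_\sigma\subset\Des\h^j$.

Suppose that $\Des\h^j\neq A$. We show that $Y_{j-1}\subset Y_j$ is a homotopy equivalence. Either $W$ is empty, or $W\cong W'\times\HH$ with last coordinate $Z(T)$ for some $T\in\Des\h^j\setminus A$. In the second case take the vector field which rotates $Z(T)$ clockwise and fixes the central charges of the other orbits of simples of $\h^j$. For a compact set $C\subset Y_j$, the points of $W$ which reach $C\cap W$ under this rotation, without leaving $W$, form a compact set. Cut off the vector field outside a compact neighbourhood of that set. The resulting forward flow preserves $W$, and eventually maps all of $W$ into $W\setminus C$. So the backward flow preserves $Y_{j-1}$ and carries $C$ into it. Hence all relative homotopy groups vanish.

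It follows that $X_A\cap\Omega$ is empty unless some $\h^j$ has $\Des\h^j=A$. In that case it is homotopy equivalent to the corresponding $W$, which is convex. For trivial $F$ and $k\gg0$ the set $X_A\cap\Omega$ is nonempty, so a heart with $\Des\h=A$ exists. By uniqueness, this heart is stable under any $F$ preserving $A$.
\end{proof}

\section{Folding}\label{sec:fold}

In this section we deal with the part of the radical that comes from a symmetry of $Q$. We then move the remaining problem from type $D$ to type $A$.

\begin{proposition}\label{pp:fold}
Let $F$ fold $Q$ to $\mathbb{S}$, where $(Q,\mathbb{S})$ is $(D_{r+1},B_r)$ with $r\geq2$, or $(D_4,G_2)$. The connected components of $N_F=\{\sigma\in\Stab\D\mid Z\circ F=Z\}$ are the translates $gX$, indexed by the infinite set $\Br Q/\Br\mathbb{S}$.
\end{proposition}
\begin{proof}
In these cases $(1-F)K$ lies in the radical, so $\Br Q$ preserves $N_F$. The map $F$ acts on $N_F$ without changing central charges, which are local coordinates. Thus $X$ is open and closed in $N_F$, and by Lemma~\ref{lem:useful} it is a component.

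Let $\sigma\in N_F$. After acting by $\Br Q$, its heart is the forward tilt of $\gq$ at a torsion pair $(\mathcal{T},\mathcal{F})$. The heart of $F\sigma$ is then given by another torsion pair $(\mathcal{T}',\mathcal{F}')$. The common central charge sends nonzero objects of $\mathcal{T}$ to $\HH$ and those of $\mathcal{F}'$ to $-\HH$. Hence $\mathcal{T}\cap\mathcal{F}'=0$. By taking images, $\Hom(\mathcal{T},\mathcal{F}')=0$, so $\mathcal{T}\subset\mathcal{T}'$. By symmetry the torsion pairs agree, and $\sigma\in X$. Therefore $N_F=\Br Q\cdot X$.

Since the action is free, $gX=X$ if and only if $FgF^{-1}=g$. The subgroup of $\Br Q$ fixed by the diagram automorphism is $\Br\mathbb{S}$, generated by the products of the twists over the orbits of vertices \cite{M,C}. The powers of the twist at a non-fixed vertex lie in distinct cosets.
\end{proof}

\begin{proposition}\label{pp:BC}
Let $X$ and $X'$ be the fixed loci of the diagram involutions of $D_{r+1}$ and $A_{2r-1}$. There is an isomorphism between the two spaces $(K\otimes\RR)^F$ preserving $\chi$, and a biholomorphism $X\cong X'$ which preserves central charges under this isomorphism.
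\end{proposition}
\begin{proof}
Consider an $F$-stable heart in either category. Its quiver has no $2$-cycles. It has no $4$-cycle $S\to T\to FS\to FT\to S$ either: in type $A$ all cycles are triangles, and in type $D$ the trace of $F$ on $K$ shows that only two simples are moved. So there are no arrows within an orbit, and the arrows between two orbits all point the same way.

For each orbit $\bi$ of simples put $c_\bi=|\bi|^{-1/2}\sum_{S\in\bi}[S]$. These vectors form a basis of $(K\otimes\RR)^F$, and the $F$-fixed part of the cell of the heart is given by $Z(c_\bi)\in\HH$. Backward or forward tilting at $\bi$ changes the basis by
\[
 c_\bi\mapsto-c_\bi,\qquad c_\bj\mapsto c_\bj+\max\bigl(0,\mp\chi(c_\bi,c_\bj)\bigr)\,c_\bi\quad(\bj\neq\bi).
\]
For both standard hearts the orbits form a path, and $|\chi|$ takes the values $1,\dots,1,\sqrt2$ on consecutive basis vectors. Choose matching orientations and identify the two bases. Each sequence of tilts at orbits in one category now corresponds to a sequence in the other, with the same bases throughout.

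Let $\sigma'$ be near $\sigma$ in the fixed locus. By \eqref{eq:near}, a simple of a heart between $\h_{\sigma'}$ and $\h_\sigma$ lies in $\cP'(0,1]$ or in $\cP'(1,2]$. So $\h_{\sigma'}$ is obtained from $\h_\sigma$ by the following rule: as long as some $Z'(c_\bi)\notin\HH$, tilt backwards at any such $\bi$. This rule depends only on the bases.

Suppose that $I_\sigma$ consists of two orbits. The two halves of a small circle around this codimension two locus give two runs of the rule for the same $Z'$. Hence the corresponding sequences in the other category end at a common heart. Since $X$ and $X'$ are simply connected, general position shows that such circles generate all closed sequences of tilts. We obtain a bijection between $F$-stable hearts, and so a bijection $X\to X'$ preserving central charges. By the same rule, it is a local homeomorphism.
\end{proof}

\section{The semistable locus}\label{sec:ss}

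Fix a nonzero $F$-invariant class $\delta\in K$, and put $f=Z(\delta)\colon X\to\CC$. We compare
\[
 X^0=f^{-1}(0)\qquad\text{and}\qquad \cS=\{\sigma\in X\mid\text{some $\sigma$-semistable object has class }\delta\}.
\]
These sets are disjoint, and $\cS$ is closed by \eqref{eq:near}.

\begin{proposition}\label{pp:retract}
$X^0$ is a deformation retract of $X\setminus\cS$.
\end{proposition}
\begin{proof}
Call an $F$-invariant $u\in\Hom(K,\RR)$ \emph{admissible} at $\sigma$ if $u(\delta)=1$ and, in case $f\neq0$,
\[
 u(S)<Z(S)/f\quad\text{for all stable $S$ with }Z(S)\in\RR_{>0}f.
\]
This is a convex condition on $u$.

An admissible $u$ exists at each $\sigma\notin\cS$. This is clear if $f=0$. Otherwise write $f=|f|e^{\mathrm{i}\pi\phi}$, and let $I$ be the collection of stable objects of phase $\phi$. Their classes are part of a basis of $K$. The class $\delta$ is not a nonnegative combination of them, since $\sigma\notin\cS$. Nor is it a nonpositive one, since $Z/f$ is positive on $I$ and on $\delta$. So some real functional $w$ is positive on $I$ and vanishes on $\delta$. Average $w$ over $F$ and take $u=\Re(Z/f)-w$.

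A functional admissible at $\sigma$ is admissible at all nearby $\sigma'$. If $f\neq0$, this holds because the relevant $\sigma'$-stable objects lie in $\<I\>$ up to even shift, by \eqref{eq:near}, and $\Re(Z'/f')-u$ remains positive on $I$. If $f=0$, it follows from the support property, which bounds $|u(S)|/|Z'(S)|$ uniformly for $\sigma'$ near $\sigma$ and $\sigma'$-stable $S$. A partition of unity now gives a continuous admissible choice $u_\sigma$ on $X\setminus\cS$.

Put $Z_t=Z-tf\,u_\sigma$ for $0\leq t\leq1$. If $f=0$ this path is constant. If $f\neq0$, then $\Im(Z_t/f)$ is independent of $t$, and $Z_t/f$ is positive on $I$. So $Z_t$ lifts to a path $\sigma_t$ in $X$ along which $\cP(\phi-1,\phi]$ and $\cP(\phi)$ are constant. Since $Z_t(\delta)=(1-t)f$, this path avoids $\cS$ and ends in $X^0$. It depends continuously on $\sigma$ by uniqueness of path lifting.
\end{proof}

As $X$ is a contractible manifold, say of real dimension $d$, Alexander duality gives
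\begin{equation}\label{eq:dual}
 \widetilde H_k(X^0)\cong H_{k+1}(X,X\setminus\cS)\cong H_c^{d-k-1}(\cS).
\end{equation}

Let $\cA$ be the set of collections $A$ with $\delta=\sum_{S\in A}m_S[S]$ and all $m_S>0$. For an $F$-stable $A\in\cA$, let $\cS_A$ be the set of $\sigma\in X$ for which the objects of $A$ are stable of a common phase. Rotation identifies $\cS_A$ with $\RR\times X_A$. By Lemma~\ref{lem:useful}, it is a contractible submanifold of codimension $|A/F|-1$. Stable objects of one phase have independent classes. Therefore $\cS$ is the disjoint union of the \emph{strata} $\cS_A$, with $A$ taken modulo the shift $[2]$.

Near a point of $\cS_A$, the stratification is described by the weight
\begin{equation}\label{eq:theta}
 \theta=\Im(Z'/f')\big|_{\ZZ A},\qquad\theta(\delta)=0.
\end{equation}
Indeed, \eqref{eq:near} shows that $\sigma'\in\cS$ exactly when $\<A\>$ contains a $\theta$-semistable object of class $\delta$ in the sense of King \cite{K}, meaning that $\theta\leq0$ on its subobjects. The stable factors of that object give the stratum of $\sigma'$. The weight $\theta$ is a normal coordinate to $\cS_A$.

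\section{Forests}\label{sec:forest}

In this section $Q$ has type $A_{2m-1}$ and $\delta=e_1-e_3+\cdots\pm e_{2m-1}$. Fix $n\geq2$. We treat two cases together:
\begin{equation}\label{eq:cases}
 m=n\text{ and $F$ is trivial;}\qquad m=2n-1\text{ and $F$ is the diagram involution.}
\end{equation}
In both cases $F\delta=\delta$. We work in the whole of $\Stab\D$ at first, and pass to fixed points in the proof of Theorem~\ref{thm:A}.

\subsection{Arcs and flat surfaces}
The space $\Stab\D$ is the universal cover of the space of polynomials $p=z^{2m}+a_2z^{2m-2}+\cdots+a_{2m}$ with simple roots, equivariantly for $\Br Q$. The central charges are the periods of $\sqrt p\,dz$. See \cite[Theorem~1.1]{I} and \cite[Section~12.1]{BS}. A stability condition thus gives a flat metric on the plane, up to isotopy, with cone angle $3\pi$ at a fixed set $\Delta$ of $2m$ points. We use the following dictionary \cite{BS,I,Q,KQ2}.
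\begin{itemize}
\item The simples of hearts, up to shift, correspond bijectively and $\Br Q$-equivariantly to isotopy classes of arcs joining two points of $\Delta$.
\item The simples of a heart are the edges of the tree dual to a triangulation of the $(2m+2)$-gon, with one point of $\Delta$ in each triangle. Two edges are joined by an arrow exactly when they share a vertex. The edges at a trivalent vertex form an oriented triangle, whose paths of length two are the relations. Every embedded tree on $\Delta$ with valencies at most three occurs.
\item The arcs of stable objects are the saddle connections. Those of a common phase are parallel.
\end{itemize}
An \emph{odd forest} is an embedded forest with vertex set $\Delta$ and all valencies $1$ or $3$, taken up to isotopy.

\begin{lemma}\label{lem:odd}
For $A\in\cA$, all $m_S$ equal $1$ and the arcs of $A$ form an odd forest $G(A)$. Every odd forest arises. The members of $\cA$ with a given forest are exactly those obtained from one of them by shifting each connected component by an arbitrary even integer.
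\end{lemma}
\begin{proof}
Label the vertices of the polygon alternately by $\pm1$. For a side or diagonal $xy$, let $\varepsilon(xy)$ be the average of the labels of $x$ and $y$. It vanishes on the sides of the polygon. For every quadrilateral $xyzw$ we have
\[
 \varepsilon(xy)-\varepsilon(yz)+\varepsilon(zw)-\varepsilon(wx)=0.
\]
So, for any heart, the class $\sum_S\varepsilon(S)[S]$ lies in the radical, where $\varepsilon(S)$ is evaluated on the dual diagonal. It is primitive, and so equals $\pm\delta$. Each triangle has one or three sides with $\varepsilon\neq0$, and these have the same sign. This proves the first assertion.

A given odd forest extends to a tree with valencies at most three, by joining its components in a chain along leaves. A tree has at most one spanning subgraph with all valencies odd. So in a heart with this tree the forest is the support of $\delta$, and the sign of the coefficients is constant on each component. There are no arrows between different components. Tilting at a component therefore shifts it and leaves the others unchanged. In this way we can make all signs positive, and then realize all even shifts.

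Finally, suppose that two members of $\cA$ have the same forest. Corresponding objects differ by shifts, which are even because both sums of classes are $\delta$. For adjacent edges, $\Hom^\bullet$ is one-dimensional and lies in degree $1$ or $2$. So adjacent edges have the same shift.
\end{proof}

Let $T(A)$ be the set of trivalent vertices of $G(A)$. Choose one of the three corners at $u\in T(A)$. To \emph{resolve} $A$ at this corner is to replace the two objects bounding it by their nonsplit extension. In the forest, the two edges are detached from $u$ and merged into one edge passing through the corner, and $u$ becomes a leaf. Resolutions at different vertices commute. A \emph{tripod} is a union of three half-lines with a common origin.

\begin{lemma}\label{lem:local}
Near a point of $\cS_A$, the set $\cS$ is the product of $\cS_A$ with one tripod for each $u\in T(A)$. The three rays of the tripod correspond to the three resolutions at $u$.
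\end{lemma}
\begin{proof}
An object of class $\delta$ in $\<A\>$ is a representation with dimension vector $(1,\dots,1)$. By the relations, its set $J$ of nonzero arrows contains at most one arrow of each triangle. So it is a direct sum of strings.

If the arrow $a$ gives an extension with subobject $S$ and quotient $S'$, let $v_a$ be the weight with value $-1$ on $S$, value $1$ on $S'$ and value $0$ elsewhere. The representation is $\theta$-semistable if and only if $\theta\in\sum_{a\in J}\RR_{\geq0}v_a$. Its strings are stable exactly when all coefficients are positive. The three $v_a$ at a vertex sum to zero and span a plane. These planes are independent because $G(A)$ is a forest. The product structure now follows from \eqref{eq:theta}.

On $\cS_A$, the three corners at $u$ have angle $\pi$. The saddle connection of a string runs close to the corresponding path in $G(A)$. It passes each inner vertex on the side where the angle is $\pi$, that is, through the chosen corner.
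\end{proof}

\subsection{Pinching along rays}
Fix disjoint paths $r_u$ from the points $u\in\Delta$ to infinity, called \emph{rays}. We regard $u$ as a point of $r_u$. The rays cut the edges of a transverse forest into segments. Call the forest \emph{tight} if no segment has both ends on the same ray.

A segment with both ends on $r_u$ bounds a bigon, bounds a half-bigon at $u$, or encircles $u$. In the last case an edge at $u$ produces a half-bigon. So by the bigon criterion (cf.\ \cite[Sections~1.2 and~2.3]{FM}), tightness is the same as minimal position. Every odd forest has a tight representative, unique up to isotopy preserving the rays, and we always use it. Define
\[
 w(A)=|T(A)|+\#\{\text{crossings of $G(A)$ with the rays outside }\Delta\}.
\]

At a trivalent vertex $u$, \emph{mark} the corner containing $r_u$. Resolving at the marked corner creates one crossing and keeps the forest tight. Resolving at another corner creates no crossing. Hence
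\begin{equation}\label{eq:w}
\text{marked resolutions preserve $w$, and all other resolutions decrease $w$.}
\end{equation}
After a marked resolution at $u$, call the part of $r_u$ between $u$ and its first crossing the \emph{finger} $c_u$. Contracting the finger recovers the previous forest.

Call $M\in\cA$ a \emph{matching} if $T(M)=\emptyset$. For $A\in\cA$, let $M(A)$ be the matching obtained by resolving all marked corners. For a matching $M$, define its set of \emph{pinchable} vertices by
\[
 P(M)=\{u\in\Delta\mid M=M(A^u)\text{ for some $A^u\in\cA$ with }T(A^u)=\{u\}\}.
\]
The key point is that these vertices can be pinched independently.

\begin{lemma}\label{lem:cube}
The map $A\mapsto(M(A),T(A))$ is a bijection from $\cA$ to the set of pairs $(M,E)$, where $M$ is a matching and $E\subset P(M)$.
\end{lemma}
\begin{proof}
Resolving all marked corners but one shows that $T(A)\subset P(M(A))$. The pair determines $G(A)$, by contracting fingers. Shifting a component of $A$ shifts the corresponding objects of $M(A)$. So the map is injective by Lemma~\ref{lem:odd}.

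Now let $E\subset P(M)$. We first show that $G(M)\cup\bigcup_{u\in E}c_u$ has no cycle. For $\sigma\in\cS_M$, represent $G(M)$ by parallel saddle connections, which we call horizontal. Draw each $c_u$ smoothly, so that it makes the angle $3\pi/2$ on both sides with the edge at $u$, and meets $G(M)$ perpendicularly at its other end. Both end directions are vertical, so the total geodesic curvature of $c_u$ lies in $\pi\ZZ$. It is therefore invariant under isotopy, and independent of $\sigma$ in the connected set $\cS_M$. For $\sigma$ close to $\cS_{A^u}$, the finger can be drawn as a short vertical segment. Hence its total curvature is zero.

A simple cycle would bound a disc, containing say $k$ points of $\Delta$ in its interior. Its sides are fingers and geodesic segments, so the Gauss--Bonnet formula reads
\[
 \sum_{\text{corners}}(\pi-\alpha)=2\pi+k\pi,
\]
where $\alpha$ denotes the interior angle. The corners are the ends of the fingers on the cycle. A finger $c_u$ has $\alpha=3\pi/2$ at $u$, and $\alpha=\pi/2$ or $3\pi/2$ at its other end. So the left side is at most zero, a contradiction.

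Contracting the fingers $c_u$, $u\in E$, therefore gives a tight odd forest $G$. Choose $A\in\cA$ with $G(A)=G$. Then $M(A)$ differs from $M$ by an even shift $k_e$ on each edge $e$. Suppose that $c_u$ joins the edges $e$ and $e'$. Resolving $A$ at all marked corners other than the one at $u$ gives a collection with the same forest as $A^u$. By Lemma~\ref{lem:odd}, these two collections differ by a single shift on the component containing $u$. Hence $k_e=k_{e'}$. So the shifts are constant on the components of $G$, and after shifting these components we have $M(A)=M$.
\end{proof}

\subsection{Homology}

\begin{theorem}\label{thm:A}
In both cases of \eqref{eq:cases}, the reduced integral homology of $X^0$ is concentrated in degree $n-2$. There it is free, with a basis indexed by the $F$-stable matchings $M$ with $P(M)=\emptyset$, modulo $[2]$. This basis is countably infinite. If $n\geq4$, then $X^0$ is homotopy equivalent to a wedge of $(n-2)$-spheres.
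\end{theorem}
\begin{proof}
We first make the construction equivariant when $F$ is nontrivial. The heart $\gq$ corresponds to the centrally symmetric zigzag triangulation, and an $F$-fixed interior point of $U(\gq)$ corresponds to an even polynomial. The involution $p(z)\mapsto p(-z)$ has a lift fixing this point. The lift acts on central charges as $F$ does, so it equals $F$. Taking $\Delta$ to be the set of roots of this polynomial, $F$ acts on arcs by $z\mapsto-z$, and freely on $\Delta$. Choose the rays symmetrically. Then the bijection of Lemma~\ref{lem:cube} is equivariant, and Lemma~\ref{lem:local} holds in $X$ with one tripod for each orbit in $T(A)$.

In this case $F$ has trace $1$ on $K$, so an $F$-stable heart has exactly one fixed simple. By Lemma~\ref{lem:useful}, an $F$-stable matching lies among the simples of such a heart. Its $2n-1$ objects thus form $n$ orbits. So in both cases the strata of $\cS\subset X$ are indexed by the $F$-stable pairs $(M,E)$ modulo $[2]$, and $\cS_{(M,E)}$ has codimension $n-1+|E/F|$.

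Let $\cS^{k}$ be the union of the strata with $w\leq k$. By Lemma~\ref{lem:local} and \eqref{eq:w}, it is open in $\cS$, and $\cS^k\setminus\cS^{k-1}$ is the topological disjoint union of the blocks
\[
 B(M)=\bigcup_{E}\cS_{(M,E)},\qquad w(M)=k.
\]
If $P(M)=\emptyset$, then $B(M)$ is a contractible manifold of dimension $d-n+1$. Its compactly supported cohomology is $\ZZ$, in that degree.

If $P(M)\neq\emptyset$, choose an $F$-orbit $O\subset P(M)$. For $F$-stable $E\subset P(M)\setminus O$, the set
\[
 Y_E=\cS_{(M,E)}\cup\cS_{(M,E\cup O)}
\]
is a manifold with boundary $\cS_{(M,E\cup O)}$. Its interior and its boundary are both contractible, so $H_c^*(Y_E)=0$ by Lefschetz duality. The unions $\bigcup_{|E|\leq j}Y_E$ are open in $B(M)$, and their successive differences are topological disjoint unions of sets $Y_E$. Hence $H^*_c(B(M))=0$.

The long exact sequences of the open inclusions $\cS^{k-1}\subset\cS^k$ now show that $H_c^*(\cS)=\varinjlim H^*_c(\cS^k)$ is concentrated in degree $d-n+1$, and is free on the stated set. Apply \eqref{eq:dual}.

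The complement of the rays is a disc. It contains a perfect matching of $\Delta$ by disjoint chords, which can be chosen symmetric when $m$ is odd. By Lemma~\ref{lem:odd} these chords come from a matching $M$. When $F$ is nontrivial, it fixes the object on the central chord because $F^2=1$, and we make $M$ stable under $F$ by shifting one object in each remaining pair. There are no crossings, so $P(M)=\emptyset$. Shifting one orbit by even integers gives infinitely many basis elements. There are only countably many hearts, so the basis is countable.

If $n\geq4$, all strata have codimension at least three. So $X\setminus\cS\simeq X^0$ is simply connected, and the last assertion follows from the theorems of Hurewicz and Whitehead.
\end{proof}

\section{Numerical stability conditions}

One diagram with nonzero radical remains.

\begin{proposition}\label{pp:E7}
In type $E_7$, the space $\NS\D$ is connected, and $H_1(\NS\D)$ has an element of infinite order.
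\end{proposition}
\begin{proof}
Take $F$ trivial and $\delta=e_1-e_3+e_7$, so that $X^0=\NS\D$. Let $\<-,-\>$ be the Euler form of $\D^b(Q)$ and $\tau$ its Auslander--Reiten translation. We have $\<\delta,\delta\>=3$. Since $\delta$ is in the radical of $\chi$, we also have $\<\tau x,\delta\>=\<\delta,\tau x\>=-\<x,\delta\>$. Every indecomposable $L\in\D^b(Q)$ is in the $\tau$-orbit of a projective module, so $\<L,\delta\>\in\{0,\pm1\}$.

We classify the $A\in\cA$ with $|A|\leq4$. By $3^\circ$ in Section~\ref{sec:tilt}, we may assume that $A$ comes from a heart of $\D^b(Q)$. The coordinates with respect to its simples are the functionals $\<L,-\>$, for $L$ an indecomposable summand of the associated silting object. So all $m_S=1$. If the quiver of $A$ has no arrows, its objects are mutually orthogonal exceptional objects of $\D^b(Q)$, and $|A|=\<\delta,\delta\>=3$.

In general, the equation $\chi(S,\delta)=0$ says that each vertex of the quiver of $A$ has as many incoming as outgoing arrows. Also, replacing the two ends of an arrow $a$ by their extension gives another member of $\cA$. To see this, take $\theta$ in \eqref{eq:theta} to be a small positive multiple of the weight $v_a$ defined in the proof of Lemma~\ref{lem:local}. We conclude in turn:
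\begin{itemize}
\item $|A|\leq2$ is impossible, since there would be no arrows.
\item If $|A|=3$ there are no arrows, since a triangle would reduce to the previous case.
\item If $|A|=4$ the quiver is an oriented triangle with an isolated vertex. The only other candidate is an oriented square, which would reduce to three objects with an arrow.
\end{itemize}
In particular, $\cS$ has codimension at least two, so $X^0$ is connected by Proposition~\ref{pp:retract}.

The group $H_1(X^0)\cong H_2(X,X\setminus\cS)$ is generated by normal discs to the strata with $|A|=3$. The relations come from small normal spheres around the strata with $|A|=4$. To an oriented normal disc assign
\[
 [S]\wedge[S']\in{\textstyle\bigwedge^2}(K/\ZZ\delta),
\]
where $S,S'\in A$ are such that $(\theta(S),\theta(S'))$ are oriented coordinates on the disc. This element is nonzero, and it is independent of the choice because the three classes sum to $\delta$.

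Along a stratum with $|A|=4$, let $S_1,S_2,S_3$ form the triangle. The $\theta(S_i)$ are normal coordinates. By the classification above, $\cS$ meets the normal space in the three rays $\RR_{\geq0}v_a$. The ray through $v_a$ contributes the contraction of $[S_1]\wedge[S_2]\wedge[S_3]$ with $v_a$. These contributions sum to zero since $\sum_av_a=0$, as in the balancing condition of tropical geometry. We obtain a homomorphism from $H_1(X^0)$ to a free abelian group. It is nonzero because $\{T_1,T_3[-1],T_7\}\in\cA$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $Q$ be a connected Dynkin quiver and $N=\NS\D(\qq)$.
\begin{enumerate}[label=\arabic*$^\circ$.]
\item In type $A_1$, $N$ is empty. In types $A_{2n}$, $E_6$ and $E_8$, it equals $\Stab\D(\qq)$ and is contractible.
\item Let $(Q,\mathbb{S})$ be $(D_{2n+1},B_{2n})$ with $n\geq1$, or $(D_4,G_2)$. The components of $N$ are indexed by $\Br Q/\Br\mathbb{S}$. They are the translates of $\FS\D(\qq)$ and are contractible.
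\item Let $n\geq3$. In type $A_{2n-1}$, $N$ is connected. In type $D_{2n}$, its components are indexed by $\Br D_{2n}/\Br B_{2n-1}$. In both types the reduced homology of each component is concentrated in degree $n-2$, where it is free of countably infinite rank. If $n\geq4$, each component is homotopy equivalent to a countably infinite wedge of $(n-2)$-spheres.
\item In type $E_7$, $N$ is connected and $H_1(N;\mathbb{Q})\neq0$.
\end{enumerate}
In particular, $N$ has a non-contractible component exactly in types $A_{2n-1}$ and $D_{2n}$ with $n\geq3$, and in type $E_7$.
\end{theorem}
\begin{proof}
In type $A_1$ the radical is all of $K$, and in the other types of $1^\circ$ it is zero. In $2^\circ$ it equals $(1-F)K$, so $N=N_F$. These two statements therefore follow from Lemma~\ref{lem:useful} and Proposition~\ref{pp:fold}. Statement $3^\circ$ for $A_{2n-1}$ is the first case of Theorem~\ref{thm:A}, and $4^\circ$ is Proposition~\ref{pp:E7}.

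Let $Q$ have type $D_{2n}$, and let $F$ exchange the two vertices of the fork. By Proposition~\ref{pp:fold}, $N$ is the disjoint union of the open and closed sets $g(N\cap X)$, for $g\in\Br D_{2n}/\Br B_{2n-1}$. The restriction of $\chi$ to $(K\otimes\RR)^F$ has a one-dimensional radical, spanned by the $F$-average of $e_1-e_3+\cdots\pm e_{2n-1}$. The set $N\cap X$ is the locus where $Z$ vanishes on this line. Proposition~\ref{pp:BC} with $r=2n-1$ identifies it with $X^0$ in the second case of \eqref{eq:cases}. By Theorem~\ref{thm:A}, it is connected and has the stated homology and homotopy type.
\end{proof}

In case $2^\circ$, the isomorphism of \cite[Section~4]{CQ} identifies each component with the principal component of $\Stab\D(\Gamma\mathbb{S})$. Case $3^\circ$ has the following geometric consequence.

\begin{corollary}
Let $R_n$ be the space of polynomials $p=z^{2n}+a_2z^{2n-2}+\cdots+a_{2n}$ with simple roots such that $\sqrt p\,dz$ has zero residue at infinity. For $n\geq4$, the space $R_n$ is connected, $\pi_1(R_n)$ is the braid group on $2n$ strands, and the universal cover is homotopy equivalent to an infinite wedge of $(n-2)$-spheres. In particular, $R_n$ is not aspherical. For $n=3$, the group $\pi_1(R_3)$ maps onto the braid group on six strands, with a kernel that is not finitely generated.
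\end{corollary}
\begin{proof}
In type $A_{2n-1}$ the radical is generated by a loop around a point at infinity of the curve $y^2=p(z)$. So $Z(\delta)$ is a nonzero multiple of the residue, and $N\to R_n$ is a regular covering with group $\Br A_{2n-1}$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The pattern in $3^\circ$ suggests that each component is homotopy equivalent to a wedge of circles in types $A_5$, $D_6$ and $E_7$. We have not proved this. In these types $\cS$ has codimension two, and duality does not determine the fundamental group of its complement. In type $E_7$ we also have no analogue of Lemma~\ref{lem:cube}.
\end{remark}

\end{document}
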